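\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Quantization for typical self-similar measures]{Exact order of the quantization error for typical self-similar measures with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-similar measure on $\R^d$ with weights $p_i$ and contraction ratios $c_i<1/2$. Apart from the single case $p_i=c_i^d$, we determine the exact order of the $n$th quantization error of $\mu$, for every $r>0$ and Lebesgue almost every choice of the translations. There are five regimes. In two of them the error is of the order of a power of $n$. In the other three it carries a logarithmic factor, whose exponent is that of a branching random walk at or beyond its freezing point. In particular, the power law of Graf and Luschgy fails for almost every member of an open set of singular self-similar measures. The upper estimates hold for all translations and all contraction ratios.
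\end{abstract}
\maketitle

\section{Introduction}
Quantization theory asks how well a probability measure on $\R^d$ can be approximated by measures with $n$ atoms; the standard reference is \cite{GL:00}. For a self-similar measure with the open set condition, the error of this approximation is comparable to a power of $n$. Zhu \cite{Zhu:24} recently obtained the same conclusion for a class of overlapping measures of finite type on the line.

Finite type is an arithmetic condition, and a typical overlapping system does not satisfy it. In this paper we find the exact order of the error for typical systems, in every dimension. The answer is not always a power of $n$.

\subsection{Asymptotics of the quantization errors}
For $r>0$, the $n$th quantization error of a compactly supported probability measure $\nu$ is given by
\[
e_{n,r}^r(\nu)=\inf\Big\{\int\dist(x,\mathcal Z)^r\,d\nu(x):\mathcal Z\subset\R^d,\ 1\le\#\mathcal Z\le n\Big\}.
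\]
The quantization dimension is $D_r(\nu)=\lim_n\log n/(-\log e_{n,r}(\nu))$, if the limit exists. The lower and upper limits of $n^{r/D_r(\nu)}e^r_{n,r}(\nu)$ are the quantization coefficients $\underline Q_r(\nu)$ and $\overline Q_r(\nu)$.

Let $f_i(x)=A_ix+b_i$, $1\le i\le N$, be an iterated function system (IFS) on $\R^d$. Here $N\ge2$ and $A_i$ is $c_i\in(0,1)$ times an orthogonal matrix. We denote the attractor by $E$. For a positive probability vector $(p_i)$, the self-similar measure is the probability measure with $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$.

Kesseb\"ohmer, Niemann and Zhu \cite{KNZ:23} proved that $D_r(\mu)$ always exists, and expressed it through the $L^q$-spectrum on $(0,1)$. Barral and Feng computed this spectrum for almost all translations \cite[Theorem 6.4]{BF:13}, and for exponentially separated systems on the line \cite[Theorem 1.1]{BF:21}. These results give the error up to a factor $n^{o(1)}$. The exact order is known under the open set condition \cite{GL:01}, for measures with an absolutely continuous part \cite[Theorem 6.2]{GL:00}, and for equi-contractive, totally self-similar systems of finite type on the line \cite{Zhu:24}. In all three cases $0<\underline Q_r\le\overline Q_r<\infty$.

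\subsection{Transversal families of IFSs}
Fix the $A_i$, and let the translations $b_i=b_i(a)$ depend linearly on a parameter $a\in\R^m$. The corresponding measure is denoted by $\mu_a$. Let $\Sigma=\{1,\dots,N\}^{\mathbb N}$. The coding map has the form
\[
\pi_a(\omega)=\sum_{k\ge0}A_{\omega_1}\cdots A_{\omega_k}b_{\omega_{k+1}}(a)=\Pi_\omega a,\qquad\omega\in\Sigma,
\]
with linear maps $\Pi_\omega:\R^m\to\R^d$. We call the family \emph{transversal} if $\Pi_\omega-\Pi_\tau$ is onto whenever $\omega_1\ne\tau_1$.

The main example is that of Falconer \cite{Fal:88} and Solomyak \cite{Sol:98}: \emph{the family of all translations $a=(b_1,\dots,b_N)\in\R^{dN}$ is transversal if $c_i+c_j<1$ for all $i\ne j$.} To see this, let $\omega_1=i\neq j=\tau_1$ and let $e$ be a unit vector. Take $b_i=(1-c_i)e$, $b_j=-(1-c_j)e$, and all other translations zero. Then $E$ lies in the unit ball, so $\langle\pi_a\omega-\pi_a\tau,e\rangle\ge2(1-c_i-c_j)>0$.

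\subsection{Statement of the main result}
For $0\le q\le1$ define $\beta(q)$, $P_i(q)$ and $\delta(q)$ by
\[
P_i(q)=p_i^qc_i^{\beta(q)},\qquad\sum_iP_i(q)=1,\qquad
\delta(q)=\frac{\sum_iP_i(q)\log P_i(q)}{\sum_iP_i(q)\log c_i}.
\]
Thus $\delta(0)$ and $\delta(1)$ are the similarity dimensions of $E$ and of $\mu$. We have $\delta=\beta-q\beta'$. So $\delta$ is strictly decreasing, unless $p_i=c_i^{\delta(0)}$ for all $i$, in which case it is constant. Let $q_r\in(0,1)$ be the solution of $\beta(q_r)=rq_r$.

We assume throughout that $(p_i)_{i=1}^N\ne(c_i^d)_{i=1}^N$. Then there is at most one $\gamma\in(0,1]$ with $\delta(\gamma)=d$. When it exists, we put
\[
\alpha=\frac{d-\beta(\gamma)}{\gamma},\qquad
\sigma=\begin{cases}3/(2\gamma)&\text{if }\gamma<1,\\ 1/2&\text{if }\gamma=1.\end{cases}
\]
Note that $\alpha=d$ if $\gamma=1$. Exactly one of the following five cases occurs, and we define $\Psi_r(n)$ accordingly:
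\[
\begin{array}{lll}
\text{(i)}&\delta(q_r)<d:&\Psi_r(n)=n^{-(1-q_r)/q_r};\\[3pt]
\text{(ii)}&\delta(q_r)=d:&\Psi_r(n)=n^{-(1-q_r)/q_r}(\log n)^{-1/(2q_r)};\\[3pt]
\text{(iii)}&\delta(1)<d<\delta(q_r):\quad&\Psi_r(n)=n^{-(r+\alpha-d)/d}(\log n)^{-3/(2\gamma)};\\[3pt]
\text{(iv)}&\delta(1)=d:&\Psi_r(n)=n^{-r/d}(\log n)^{-1/2};\\[3pt]
\text{(v)}&\delta(1)>d:&\Psi_r(n)=n^{-r/d}.
\end{array}
\]
We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\begin{theorem}\label{main}
Let $(p_i)_{i=1}^N\ne(c_i^d)_{i=1}^N$ be a positive probability vector.
\begin{enumerate}
\item For every choice of the translations and every $r>0$, we have $e^r_{n,r}(\mu)\lesssim\Psi_r(n)$ for $n\ge2$.
\item In a transversal family, for Lebesgue almost every $a$ and every $r>0$,
\[
e^r_{n,r}(\mu_a)\asymp\Psi_r(n),\qquad n\ge2.
\]
\end{enumerate}
In particular, if $c_i+c_j<1$ for $i\ne j$, then {\rm(2)} holds for almost every $(b_1,\dots,b_N)$.
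\end{theorem}

So, typically, the quantization coefficients are positive and finite in cases (i) and (v), and they vanish in the other cases. If $\delta(1)<d<\delta(0)$, then one and the same measure passes through (i), (ii) and (iii) as $r$ crosses $r_c=\beta(\gamma)/\gamma$. Case (v) is included for completeness; for the family of all translations it follows from \cite{JPS:07} and Zador's theorem.

The proof also gives the second-order term on the linear part of the $L^q$-spectrum found by Barral and Feng. Let $\mathcal Q_t$ be the standard grid of half-open cubes of diameter $e^{-t}$.

\begin{corollary}\label{moments}
Suppose that $\gamma$ exists. In a transversal family, for almost every $a$ and every $0<q<\gamma$,
\[
\sum_{Q\in\mathcal Q_t}\mu_a(Q)^q\asymp e^{(d-\alpha q)t}\,t^{-\sigma q},\qquad t\in\mathbb N.
\]
\end{corollary}

The cylinders that cover a Lebesgue-typical point behave like the particles of a branching random walk. The exponents $3/2$ and $1/2$ are those of its minimum and of its critical martingale \cite{Bra:78,AR:09,HS:09}. Our two-level barrier and the decomposition at a minimum are adapted from A\"id\'ekon and Shi \cite{AS:10} and A\"id\'ekon \cite{Aid:13}. Since the system is deterministic, we replace independence by transversality, as in \cite{PS:96,PSS:00}.

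In case (iii), transversality bounds the number of overlapping pairs at each single scale, on average over $a$. This only yields the lower estimate along a subsequence, and a direct use of the Borel--Cantelli lemma would spoil the exponent of $\log n$. The main step of the paper (Lemma \ref{pairs}) controls all scales at once. It rests on a gain in the fourth moment of the Fourier transform (Lemma \ref{fourth}). For related Fourier estimates, see \cite{Tsu:15} and the $L^1$ method of \cite{ARW:26}.

\section{Preliminaries}
Implied constants may depend on the IFS or the family, on $(p_i)$, $r$, $q$ and other fixed quantities, and in almost-everywhere statements on $a$. They never depend on $n$, $t$, words or summation indices.

\subsection{Words and an auxiliary random walk}
For a finite word $w$, the symbols $f_w,A_w,c_w,p_w$ denote the usual compositions and products. We write $E_w=f_w(E)$ and $[w]$ for the cylinder of $w$, and $[W]=\bigcup_{w\in W}[w]$. The prefixes and suffixes of $w$ include $w$ and the empty word, and $\wedge$ denotes the longest common prefix. The \emph{type} of $w$ is its vector of letter counts.

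Let $P=P(q)$ for some $q$. The Bernoulli measures of $(p_i)$ and $(P_i)$ are $\bp$ and $\bP$. For a set $W$ of words, let $\sP(W)=\sum_{w\in W}P_w$. We put
\[
L(w)=-\log c_w,\qquad S(w)=\log(c_w^d/P_w),\qquad\text{so that}\quad P_w=e^{-dL(w)-S(w)}.
\]
Under $\bP$, the values $S_k=S(\omega_1\dots\omega_k)$ form a random walk. Its drift has the sign of $\delta(q)-d$. A word is \emph{nonnegative} if $S\ge0$ on all of its prefixes.

A \emph{clock} is a function $T$ on words that is additive under concatenation and positive on letters. We shall use $T=L$ and $T(w)=-\log P_w$. Let $\Lambda_t(T)$ be the set of words with $T(w)\ge t$ and $T<t$ on all proper prefixes, and let $\Lambda_t=\Lambda_t(L)$.

\emph{For the rest of this section we assume that $\gamma$ exists and that $P=P(\gamma)$}, except in (\ref{trans})--(\ref{closeprob}) and Lemmas \ref{energy} and \ref{reduce}, which do not involve $P$. Then the walk is centred. Its steps are $S(i)=\gamma\log(c_i^\alpha/p_i)$. They are not all zero, since otherwise $p_i=c_i^\alpha$ and $P_i=c_i^d$, which forces $\alpha=d$. With $\kappa=1/\gamma-1$,
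\begin{equation}\label{pw}
p_w=c_w^{\alpha}e^{-S(w)/\gamma}=P_w\,c_w^{\alpha-d}e^{-\kappa S(w)}.
\end{equation}

\subsection{Ballot estimates}
We use the following classical fact.

\begin{thma}[see \cite{Koz:76}]
For a random walk with bounded, centred, non-degenerate steps and all $k,x\ge0$,
\[
(1+k)^{-1/2}\lesssim\mathbb P\big(\min_{j\le k}S_j\ge-x\big)\lesssim(1+x)(1+k)^{-1/2}.
\]
\end{thma}

Because the contraction ratios may differ, we need estimates in terms of a clock $T$.

\begin{lemma}\label{renewal}
There is $K\ge\max_iT(i)$ such that
\[
u(t,y):=\sP\{w:T(w)\in[t,t+K],\ S(w)\in[y,y+K]\}
\]
satisfies $u(t,y)\lesssim(1+t)^{-1/2}$ for all $t\ge0$ and $y\in\R$. For each fixed $K_0$, we have $u(t,y)\gtrsim t^{-1/2}$ if $t$ is large and $|y|\le K_0\sqrt t$.
\end{lemma}
\begin{proof}
Let $N_i$ be independent Poisson variables with means $\lambda P_i$, and let $Y_\lambda=\sum_iN_i\,(T(i),S(i))$. Its mean is $(\chi\lambda,0)$, where $\chi=\sum_iP_iT(i)$. Summing over types and using $\int_0^\infty e^{-\lambda}\lambda^kd\lambda=k!$, we get
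\[
u(t,y)=\int_0^\infty\mathbb P(Y_\lambda\in Q)\,d\lambda,\qquad Q=[t,t+K]\times[y,y+K].
\]
We may assume $S(1)>0>S(2)$. Then $(T(1),S(1))$ and $(T(2),S(2))$ generate a lattice in $\R^2$. Choose $K$ so that every square of side $K$ meets this lattice.

Conditioning on $N_3,\dots,N_N$ leaves boundedly many possible pairs $(N_1,N_2)$. Hence $\mathbb P(Y_\lambda\in Q')\lesssim(1+\lambda)^{-1}$ for every translate $Q'$ of $Q$. Write $Y_\lambda$ as a sum of two independent copies of $Y_{\lambda/2}$. If $Y_\lambda\in Q$, one of them is at distance at least $(|t-\chi\lambda|-K)/2$ from its mean. Apply Chebyshev's inequality to that copy and the previous bound to the other. This gives
\[
\mathbb P(Y_\lambda\in Q)\lesssim\min\{(1+\lambda)^{-1},|t-\chi\lambda|^{-2}\},
\]
and integration yields the upper estimate.

Now let $|\lambda-t/\chi|\le\sqrt t$ and $|y|\le K_0\sqrt t$. With probability at least $1/2$, all of $N_3,\dots,N_N$ are within $O(\sqrt t)$ of their means. Then some value of $(N_1,N_2)$ within $O(\sqrt t)$ of its mean puts $Y_\lambda$ in $Q$. By Stirling's formula this value has probability $\gtrsim1/t$. Integration yields the lower estimate.
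\end{proof}

\begin{lemma}\label{ballot}
Fix $\eta,C>0$. Let $t,x,z\ge0$ and $y\in\R$, and let $W$ be a set of words with $|T(w)-t|\le C$. Then $\sP(W)\lesssim1$. Each of the following conditions that holds for all $w\in W$ multiplies this bound by the indicated factor:
\begin{itemize}
\item[(E)] $|S(w)-y|\le C$: factor $(1+t)^{-1/2}$;
\item[(L)] $S(v)\ge-x$ for all prefixes $v$ with $T(v)\le\eta t$: factor $(1+x)(1+t)^{-1/2}$;
\item[(R)] $S(u)\le z$ for all suffixes $u$ with $T(u)\le\eta t$: factor $(1+z)(1+t)^{-1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
An infinite word has boundedly many prefixes in $W$, so $\sP(W)\lesssim1$. (This holds for any $P$.) We may thus assume that $t$ is large. Write $w=vw'u$, where $v$ and $u$ have length $\lfloor\min(\eta,1/4)\,t/\max_iT(i)\rfloor$. Given $v$ and $u$, the possible $w'$ have mass $\lesssim1$. Under (E) they have mass $\lesssim t^{-1/2}$, by Lemma \ref{renewal}. Now sum over $v$ and $u$ using Theorem A, which for $u$ is applied to the reversed word and to $-S$.
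\end{proof}

Take $K$ from Lemma \ref{renewal} for $T=L$. For large $t$ put $h=\frac32\log t$, and let $W_t$ be the set of words $w$ such that
\begin{equation}\label{Wt}
\begin{gathered}
t\le L(w)\le t+K,\qquad h\le S(w)\le h+K,\\
0\le S(v)\le t^{2/3}\ \text{ for all prefixes }v,\\
S(v)\ge h\ \text{ for all prefixes $v$ with }L(v)\ge t/4.
\end{gathered}
\end{equation}

\begin{lemma}\label{Wsize}
We have $\sP(W_t)\asymp t^{-3/2}$, and hence $\#W_t\asymp e^{dt}$.
\end{lemma}
\begin{proof}
The upper estimate follows from Lemma \ref{ballot}. For the lower one we may drop the condition $S(v)\le t^{2/3}$, since by Hoeffding's inequality it removes mass $O(te^{-ct^{1/3}})$ with $c>0$. Let $\bar s=\max_i|S(i)|$.

Let $w'$ be a uniformly random word of a given type and length $l$, and let $D_j=S(w'_1\dots w'_j)-jS(w')/l$. Then $D_j/(l-j)$ is a martingale and $\mathbb ED_j^2\le j\bar s^2$. Doob's inequality, applied to each half of the word, gives $\max_j|D_j|\le3\bar s\sqrt l$ with probability at least $1/2$. If $L(w')\le t+K$, this bound is at most $C_0\sqrt t$ for a constant $C_0$.

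Let $k=\lfloor t/(8\max_iL(i))\rfloor$ and $K_1=C_0+1$. By Harris' inequality, Theorem A and the central limit theorem, the nonnegative words of length $k$ with $S\ge K_1\sqrt t$ have mass $\gtrsim t^{-1/2}$. By optional stopping, $\mathbb E[S_k;\min_{j\le k}S_j\ge0]\le\bar s$. So, for a large constant $K_2$, the set $V$ of nonnegative words of length $k$ with $K_1\le S/\sqrt t\le K_2$ has mass $\gtrsim t^{-1/2}$. The same holds for the set $V'$ of words of length $k$ with $S\le0$ on all suffixes and $K_1\le-S/\sqrt t\le K_2$.

Let $v\in V$ and $u\in V'$. By Lemma \ref{renewal}, the words $w'$ for which $vw'u$ satisfies the first line of (\ref{Wt}) have mass $\gtrsim t^{-1/2}$. They form a union of type classes, so half of this mass satisfies $\max_j|D_j|\le C_0\sqrt t$. Both $S(v)$ and $S(vw')$ are at least $K_1\sqrt t$. Hence, for these $w'$, the walk stays above $\sqrt t\ge h$ along $w'$. It stays at or above $S(vw'u)\ge h$ along $u$. This proves the first assertion. The second follows from $P_w\asymp e^{-dt}t^{-3/2}$ on $W_t$.
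\end{proof}

We also need the walk conditioned to stay nonnegative. For $x\ge0$, let $-H(x)$ be the expected value of $S_k$ at the first time $k$ with $S_k<-x$. Then $H(x)\asymp1+x$, and $H(x)=\sum_iP_iH(x+S(i))\mathbf 1_{\{x+S(i)\ge0\}}$. So there is a finite measure $\bP^+$ on $\Sigma$ with $\bP^+([v])=P_vH(S(v))$ for nonnegative $v$, and $\bP^+([v])=0$ otherwise. Group the words by $j=\lfloor L(v)\rfloor$ and $z=\lfloor S(v)\rfloor$. Lemma \ref{ballot} gives
\begin{equation}\label{Pplus}
\sum_v\bP^+([v])^2c_v^{-d}\lesssim\sum_{j,z\ge0}(1+z)^3e^{-z}(1+j)^{-3/2}<\infty.
\end{equation}

\subsection{Consequences of transversality}
Consider a transversal family and fix a ball $U\subset\R^m$. Choose $R$ with $E\subset B(0,R)$ for all $a\in U$. By compactness and $\Pi_{v\omega}-\Pi_{v\tau}=A_v(\Pi_\omega-\Pi_\tau)$,
\begin{equation}\label{trans}
|(\Pi_\omega-\Pi_\tau)^{\mathsf T}\xi|\asymp c_{\omega\wedge\tau}|\xi|,\qquad\xi\in\R^d.
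\end{equation}
Consequently
\begin{equation}\label{trans2}
\Leb\{a\in U:|\pi_a\omega-\pi_a\tau|\le\varepsilon\}\lesssim(\varepsilon/c_{\omega\wedge\tau})^d.
\end{equation}
We call two words $w,w'$ \emph{close} if the balls $f_w(B(0,2R))$ and $f_{w'}(B(0,2R))$ intersect. The words $vu,vu'$ are close if and only if $u,u'$ are. A pair of non-empty words with different first letters is called \emph{split}. For a split pair, (\ref{trans2}) gives
\begin{equation}\label{closeprob}
\Leb\{a\in U:u,u'\text{ are close}\}\lesssim c_u^d+c_{u'}^d.
\end{equation}

\begin{lemma}\label{energy}
Let $\rho$ be a finite measure on $\Sigma$ with $\sum_v\rho([v])^2c_v^{-d}<\infty$. For almost every $a\in U$,
\[
(\rho\times\rho)\{|\pi_a\omega-\pi_a\tau|\le\varepsilon\}\lesssim\varepsilon^d\qquad\text{for all }\varepsilon>0.
\]
\end{lemma}
\begin{proof}
The measure $\rho$ has no atoms. By (\ref{trans2}), Fubini's theorem and Fatou's lemma, for almost every $a$ the estimate holds along a sequence $\varepsilon\to0$. The averages of $\pi_a\rho$ over balls of radius $\varepsilon/2$ are then bounded in $L^2$ along this sequence. So $\pi_a\rho$ has a density in $L^2$, and Young's inequality gives the estimate for all $\varepsilon$.
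\end{proof}

The next lemma produces a gain over the exponent $d$. The gain comes from the fluctuations of $S$.

\begin{lemma}\label{fourth}
There is $c_0>0$ with the following property. Let $\ell\ge0$, and let $\rho\lesssim\bP$ be a measure with $\rho([u])\lesssim e^{-(d-c_0)\ell}$ for all $u\in\Lambda_\ell$. Then
\[
\int_U|\widehat{\pi_a\rho}(\xi)|^4\,da\lesssim e^{-(d+c_0)\ell}\qquad\text{for }|\xi|\ge e^\ell.
\]
\end{lemma}
\begin{proof}
Let $Y(\omega)=\Pi_\omega^{\mathsf T}\xi/|\xi|$. For $z\in\R^m$ let
$\mathcal C_z=\{(\omega,\tau):|Y(\omega)+Y(\tau)-z|\le e^{-\ell}\}$. Choose an integrable $\psi\ge\mathbf 1_U$ whose Fourier transform is supported in the unit ball. Integrating against $\psi$ and expanding the fourth power, we see that the integral is
\[
\lesssim\rho^{\otimes4}\{|Y(\omega)+Y(\tau)-Y(\omega')-Y(\tau')|\le e^{-\ell}\}.
\]
For any measurable $\mathcal G\subset\Sigma^2$, this is
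\begin{equation}\label{goodbad}
\lesssim\sup_z\bP^{\otimes2}(\mathcal C_z\cap\mathcal G)+\bP^{\otimes2}(\Sigma^2\setminus\mathcal G)\,\sup_z\rho^{\otimes2}(\mathcal C_z).
\end{equation}

Fix $z$. For $s\le\ell$, call $v,v'\in\Lambda_s$ \emph{compatible} if $[v]\times[v']$ meets $\mathcal C_z$. If $v$ and $\tilde v$ are both compatible with $v'$, then $c_{v\wedge\tilde v}\lesssim e^{-s}$ by (\ref{trans}). So each word is compatible with at most $C_1$ words, where $C_1$ depends only on the family. In particular, $\rho^{\otimes2}(\mathcal C_z)\lesssim e^{-(d-c_0)\ell}$.

Let $\bar\ell=\max_iL(i)$ and $\Theta=d\bar\ell+\log(2C_1)+1$. Let $B$ be a large constant and $k=\lfloor\ell/B\rfloor$. Cut $\omega$ into blocks $\omega^1,\omega^2,\dots$ with $\omega^1\cdots\omega^j\in\Lambda_{jB}$, and cut $\tau$ likewise. Put
\[
Z_j=\max\{S(\omega^j),S(\tau^j)\},\qquad\mathcal G=\{Z_1+\dots+Z_k\ge\Theta k\}.
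\]
Given the earlier blocks, $S(\omega^j)$ and $S(\tau^j)$ are independent and centred. By Lemma \ref{ballot}(E), each lies in a given unit interval with probability $O(B^{-1/2})$. The conditional mean of $Z_j$ is that of $\frac12|S(\omega^j)-S(\tau^j)|$, so it is $\gtrsim\sqrt B$. Fix $B$ so that it exceeds $\Theta+1$. Azuma's inequality gives $\bP^{\otimes2}(\Sigma^2\setminus\mathcal G)\le e^{-c_1k}$ for some $c_1>0$.

On $\mathcal G$ we have $\prod_{j\le k}\min\{P_{\omega^j},P_{\tau^j}\}\le e^{-(dB-d\bar\ell+\Theta)k}$. Next, fix a compatible pair in $\Lambda_{(j-1)B}$. The sum of $\max\{P_u,P_{u'}\}\le P_u+P_{u'}$ over all blocks $u,u'$ that extend it to a compatible pair in $\Lambda_{jB}$ is at most $2C_1$. Since $P_uP_{u'}$ is the product of the minimum and the maximum,
\[
\bP^{\otimes2}(\mathcal C_z\cap\mathcal G)\le(2C_1)^ke^{-(dB-d\bar\ell+\Theta)k}=e^{-(dB+1)k}.
\]
By (\ref{goodbad}), the lemma holds with $c_0=\min\{1,c_1/2\}/B$.
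\end{proof}

\subsection{Two criteria for lower estimates}
We write $\|\nu\|$ for the total mass of $\nu$.

\begin{lemma}\label{reduce}
{\rm(a)} Suppose that a finite set $W$ of words has at most $C\,\#W$ ordered close pairs. Then it has a subset $W'$ with $\#W'\ge\#W/C$ in which no two distinct words are close. If $p_wc_w^r\ge\varepsilon$ on $W$, then $e^r_{n,r}(\mu_a)\ge nR^r\varepsilon$ for $n\le\#W/(2C)$.

{\rm(b)} Suppose that $\nu\le\mu_a$ and
\begin{equation}\label{spread}
\sum_{Q\in\mathcal Q_t}\nu(Q)^2\le Ce^{-dt}\|\nu\|^2.
\end{equation}
Then $e^r_{n,r}(\mu_a)\ge\frac12e^{-rt}\|\nu\|$ for $n\le ce^{dt}$, where $c>0$ depends only on $C$ and $d$.
\end{lemma}
\begin{proof}
Let $\#\mathcal Z\le n$. In (a), the set $W'$ is given by Tur\'an's theorem. At least $n$ of the disjoint balls $f_w(B(0,2R))$, $w\in W'$, miss $\mathcal Z$. For each of them, $\dist(\cdot,\mathcal Z)\ge Rc_w$ on $E_w$, and $\mu_a(E_w)\ge p_w$. In (b), the $e^{-t}$-neighbourhood of $\mathcal Z$ meets $O(n)$ cubes of $\mathcal Q_t$. By the Cauchy--Schwarz inequality its $\nu$-measure is at most $\|\nu\|/2$ when $c$ is small.
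\end{proof}

\section{Proof of Theorem \ref{main}}
We begin with the upper estimates, for which the translations are arbitrary. We shall use that $E_w$ has an $\varepsilon$-net with $O(1+(c_w/\varepsilon)^d)$ points. When $\gamma$ exists, we put
\[
M_t=e^{-(\alpha-d)t}\,t^{-\sigma}.
\]

\begin{lemma}\label{cover}
Suppose that $\gamma$ exists. For all large $t$ and all $y\ge0$, there is a set $\Gamma(t,y)$ of words with $L\le t+O(1)$ such that
\[
\sum_{w\in\Gamma(t,y)}c_w^d\lesssim(1+y)e^{-y},\qquad
\bp\big(\Sigma\setminus[\Gamma(t,y)]\big)\lesssim(1+y)e^{\kappa y}M_t,
\]
uniformly in $t$ and $y$.
\end{lemma}
\begin{proof}
Let $P=P(\gamma)$, and recall that $c_w^d=P_we^{S(w)}$. Call a word admissible if $S\ge-y$ on all of its prefixes. Let $\Gamma_0$ consist of the minimal non-admissible prefixes of words in $\Lambda_t$. Then $\sum_{\Gamma_0}c_w^d\le e^{-y}$. If $\gamma=1$, then $P=p$, and by Lemma \ref{ballot}(L) we may take $\Gamma(t,y)=\Gamma_0$.

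Let $\gamma<1$ and $h=\frac32\log t$. Write each admissible $w\in\Lambda_t$ as $w=vu$, where $v$ is the shortest word minimizing $S$ among the prefixes with $L\ge t/2$. Put
\[
j=\lfloor L(u)\rfloor,\qquad x=\lfloor S(v)-h+y\rfloor,\qquad z=\lfloor S(w)-h+y\rfloor .
\]
Then $-h-1\le x\le z$ and $j\le t/2+O(1)$. Fix $j,x,z$. In the following three estimates we use all three conditions of Lemma \ref{ballot}.
\begin{itemize}
\item The word $u$ is nonnegative and $S(u)=z-x+O(1)$. So the possible $u$ have mass $\lesssim(1+z-x)(1+j)^{-3/2}$.
\item If $j\le t/4$, then $S\le0$ on the suffixes of $v$ with $L\le t/5$. So the possible $v$ have mass $\lesssim(1+y)t^{-3/2}$.
\item If $j>t/4$, then $S\le h+x+1$ on all suffixes of $v$. So the possible $v$ have mass $\lesssim(1+y)(2+h+x)t^{-3/2}$.
\end{itemize}
The last two bounds remain valid when $z$ is not prescribed. Let $\Gamma_1$ be the set of all $v$ that occur with $j\le t/4$ and $x\le-2\log(1+j)$. Then
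\[
\sum_{v\in\Gamma_1}c_v^d\lesssim\sum_{j\ge0}\ \sum_{x\le-2\log(1+j)}e^{h-y+x}(1+y)t^{-3/2}\lesssim(1+y)e^{-y}.
\]
Let $\mathcal R_z$ be the set of admissible $w\in\Lambda_t$ with the given $z$ and no prefix in $\Gamma_1$. Summing over $j$ and $x$,
\begin{align*}
\sP(\mathcal R_z)&\lesssim\frac{1+y}{t^{3/2}}\Big(\sum_{j\le t/4}\frac{(1+|z|+\log(1+j))^2}{(1+j)^{3/2}}+\frac{(h+|z|)^3}{\sqrt t}\Big)\\
&\lesssim(1+y)(1+|z|)^3\,t^{-3/2}.
\end{align*}
Put $\Gamma_2=\bigcup_{z<0}\mathcal R_z$ and $\Gamma(t,y)=\Gamma_0\cup\Gamma_1\cup\Gamma_2$. We have
$\sum_{\Gamma_2}c_w^d\lesssim\sum_{z<0}e^{h-y+z}\sP(\mathcal R_z)\lesssim(1+y)e^{-y}$. Finally, by (\ref{pw}),
\[
\bp(\Sigma\setminus[\Gamma(t,y)])\lesssim e^{-(\alpha-d)t}\sum_{z\ge0}e^{-\kappa(h-y+z)}\,\sP(\mathcal R_z)\lesssim(1+y)e^{\kappa y}M_t,
\]
because $\kappa>0$ and $\frac32(1+\kappa)=\sigma$.
\end{proof}

\begin{lemma}\label{upper34}
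In cases {\rm(iii)} and {\rm(iv)}, for all large $t$ there is a set $\mathcal Z$ with $\#\mathcal Z\lesssim e^{dt}$ and $\int\dist(x,\mathcal Z)^rd\mu\lesssim e^{-rt}M_t$.
\end{lemma}
\begin{proof}
Here $q_r<\gamma$. This means $\beta(\gamma)<r\gamma$, that is, $d\kappa<r+\alpha-d$. Choose $\zeta>d$ with $\kappa\zeta<r+\alpha-d$, and let $\Gamma^j=\Gamma(t+j,\zeta j)$ for $j\ge0$. Let $\mathcal Z$ be the union of an $e^{-t}$-net of $E$ and of $e^{-(t+j+1)}$-nets of the sets $E_w$, $w\in\Gamma^j$, $j\ge0$. By Lemma \ref{cover}, $\Gamma^j$ is empty for large $j$, and
\[
\#\mathcal Z\lesssim e^{dt}+\sum_{j\ge0}e^{d(t+j)}(1+j)e^{-\zeta j}\lesssim e^{dt}.
\]
If $j$ is the first index with $\omega\notin[\Gamma^j]$, then the point coded by $\omega$ is within $e^{-(t+j)}$ of $\mathcal Z$. So the integral is
$\lesssim\sum_{j\ge0}e^{-r(t+j)}(1+j)e^{\kappa\zeta j}M_{t+j}\lesssim e^{-rt}M_t$.
\end{proof}

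In cases (i) and (ii) we take $P=P(q_r)$ and $T(w)=-\log P_w$. Then
\begin{equation}\label{clock}
p_wc_w^r=e^{-T(w)/q_r},\qquad c_w^d=e^{-T(w)+S(w)}.
\end{equation}

\begin{lemma}\label{upper2}
In case {\rm(ii)}, for all large $t$ there is a set $\mathcal Z$ with $\#\mathcal Z\lesssim e^tt^{-1/2}$ and $\int\dist(x,\mathcal Z)^rd\mu\lesssim e^{-t/q_r}e^tt^{-1/2}$.
\end{lemma}
\begin{proof}
Here $q_r=\gamma$. Write $w\in\Lambda_t(T)$ as $w=vu$, where $v$ is the shortest prefix minimizing $S$. Put $j=\lfloor T(u)\rfloor$ and $z=\lfloor S(u)\rfloor\ge0$. Then $S\le0$ on all suffixes of $v$, and $u$ is nonnegative. By Lemma \ref{ballot}, the set $V_j$ of possible $v$ has $\lesssim e^{t-j}(1+|t-j|)^{-1/2}$ elements. For given $j,z$ there are $\lesssim e^j(1+z)(1+j)^{-3/2}$ possible $u$. Hence $g_w=\min\{1,e^{-z}(1+j)^2\}$ satisfies
\begin{equation}\label{gsum}
\sum_{w\in\Lambda_t(T)}g_w^{r/d}\lesssim e^t\sum_{j\le t+O(1)}\frac{\log^2(2+j)}{(1+|t-j|)^{1/2}(1+j)^{3/2}}\lesssim e^tt^{-1/2}.
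\end{equation}
Let $\mathcal Z$ contain a point of $E_w$ for every $w$ with $g_w=1$. For every $j$ and $v\in V_j$, add a net of $E_v$ of radius $c_v(e^{-j}(1+j)^2)^{1/d}$. This net has $\lesssim e^j(1+j)^{-2}$ points, so $\#\mathcal Z\lesssim e^tt^{-1/2}$ as in (\ref{gsum}). Since $c_u^d\asymp e^{-j+z}$, we have $\dist(\cdot,\mathcal Z)\lesssim c_wg_w^{1/d}$ on $E_w$. Now (\ref{clock}) and (\ref{gsum}) give the bound for the integral.
\end{proof}

We turn to the lower estimates. From now on the family is transversal, $U$ is fixed, and $t$ is a large integer.

\begin{lemma}\label{lower12}
Let $W$ be the set of words with $t\le T(w)\le t+\max_iT(i)$ and $S\le0$ on all suffixes. Put $n_t=e^t$ in case {\rm(i)} and $n_t=e^tt^{-1/2}$ in case {\rm(ii)}. Then $\#W\asymp n_t$. For almost every $a\in U$, and all $r$ in these two cases, $W$ has $O(n_t)$ close pairs.
\end{lemma}
\begin{proof}
Reverse the words. In case (i) the walk has negative drift, so it stays nonpositive forever with positive probability. In case (ii) use Theorem A and Lemma \ref{ballot}(R). In both cases $\#W\asymp n_t$.

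Each word of $W$ is a prefix of boundedly many others. So it suffices to count close pairs $(vu,vu')$ with $(u,u')$ split and $S(u')\le S(u)\le0$. Put $j=\lfloor T(u)\rfloor$. Then $T(u')=j+O(1)$.

\emph{Case} (ii). This concerns a single value of $r$. Put $z=\lfloor-S(u)\rfloor$. Then $S\le z+1$ on all suffixes of $v$. By Lemma \ref{ballot}(R), the number of possible $v$ is
\[
\lesssim e^{t-j}(1+z)(1+|t-j|)^{-1/2}\lesssim n_t\,e^{-j}(1+z)(1+j)^{1/2}.
\]
Let $X_{j,z}(a)$ count the close split pairs $(u,u')$ that satisfy the above conditions on $T$ and $S$ and have $S\le0$ on all suffixes. This number does not depend on $t$. We have $S\ge-z-1$ on the prefixes of $u$. By Lemma \ref{ballot}, there are $\lesssim e^j(1+z)(1+j)^{-3/2}$ candidates for $u$, and $\lesssim e^j(1+j)^{-1/2}$ for $u'$. Moreover $c_{u'}^d\lesssim c_u^d\asymp e^{-j-z}$. By (\ref{closeprob}),
\[
\int_U\sum_{j,z}e^{-j}(1+z)(1+j)^{1/2}X_{j,z}(a)\,da\lesssim\sum_{j,z}(1+z)^2e^{-z}(1+j)^{-3/2}<\infty .
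\]
So the series under the integral is finite almost everywhere, as required.

\emph{Case} (i). There are $O(k^{2N-1})$ pairs of types of total length $k$. By (\ref{closeprob}), almost every $a$ therefore has the following property, which does not involve $r$. For every such pair of types, the number of close split pairs $(u,u')$ of these types is $\lesssim k^{2N+1}\sum(c_u^d+c_{u'}^d)$, the sum being over all pairs of words of these types.

The drift is negative, so $\sum_iP_ie^{\vartheta S(i)}<1$ for some $\vartheta\in(0,1)$. Hence, for some $c>0$,
\[
\sum_{T(u)=j+O(1),\ S(u)\le0}c_u^d\le\sum_{T(u)=j+O(1)}P_ue^{\vartheta S(u)}\lesssim e^{-cj}.
\]
For given $j$ there are thus $\lesssim(1+j)^{2N+1}e^{j-cj}$ close split pairs $(u,u')$, and $\lesssim e^{t-j}$ words $v$. The sum over $j$ is $O(e^t)$.
\end{proof}

The following lemma is the heart of the proof. We return to $P=P(\gamma)$ and the set $W_t$ of (\ref{Wt}).

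\begin{lemma}\label{pairs}
For almost every $a\in U$, the number of close pairs in $W_t$ is $O(e^{dt})$ for all large integers $t$.
\end{lemma}
\begin{proof}
Pairs in which one word is a prefix of the other contribute $O(e^{dt})$. We call any other pair $(w,w')$ \emph{late} if $L(w\wedge w')\ge t/2$, and \emph{early} otherwise.

\emph{Step 1: late pairs.} Write $(w,w')=(vu,vu')$ with $(u,u')$ split. Put $j=\lfloor L(u)\rfloor$ and $z=\lfloor S(v)-h\rfloor\ge0$. The word $v$ is nonnegative, and $S\le z+1$ on its suffixes with $L\le t/4$. By Lemma \ref{ballot}, the possible $v$ have mass $\lesssim(1+z)t^{-3/2}$. So their number is $\lesssim e^{d(t-j)+z}(1+z)$.

Both $u$ and $u'$ lie in the set $\mathcal U_{j,z}$ of words with $|L-j|\le K+1$, $|S+z|\le K+1$, $S\ge-z-1$ on all prefixes, and $S\le K$ on all suffixes. This set does not depend on $t$, and by Lemma \ref{ballot} it has $\lesssim e^{dj-z}(1+z)(1+j)^{-3/2}$ elements. Let $X_{j,z}(a)$ count its close split pairs. The number of late close pairs is then
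\[
\lesssim e^{dt}\sum_{j,z}e^{-dj+z}(1+z)X_{j,z}(a).
\]
By (\ref{closeprob}), the integral of this series over $U$ is $\lesssim\sum_{j,z}(1+z)^3e^{-z}(1+j)^{-3}$. So the series is finite almost everywhere.

\emph{Step 2: early pairs at a coarser scale.} Let $\phi\ge0$ be smooth and compactly supported, with $\int\phi=1$ and $\phi>0$ on the closed ball $B(0,6R)$. Put $\phi_s(x)=e^{ds}\phi(e^sx)$ and
\[
I_t(s,a)=t^3\sum_{(w,w')\text{ early}}\ \int_{[w]}\int_{[w']}\phi_s(\pi_a\omega-\pi_a\tau)\,d\bP(\tau)\,d\bP(\omega).
\]
Since $t^{3/2}P_w\asymp e^{-dt}$ on $W_t$, the number of early close pairs is $\lesssim e^{dt}I_t(t,a)$. We must show that $I_t(t,a)$ is bounded in $t$. Let
\[
\epsilon=\frac1{16(d+1)},\qquad t_1=(1-\epsilon)t,\qquad t_2=(1-2\epsilon)t.
\]
Let $v\in\Lambda_{t_1}$ be a prefix of a word in $W_t$. If $vu\in W_t$, then $L(u)=\epsilon t+O(1)$ and $S(u)=h-S(v)+O(1)$. Moreover, $S\ge-S(v)$ on the prefixes of $u$ and $S\le K$ on its suffixes. Lemma \ref{ballot} gives
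\[
t^{3/2}\sum_{u:\,vu\in W_t}P_{vu}\lesssim P_v(1+S(v))\lesssim\bP^+([v]).
\]
The sets $E_v$ have diameter $O(e^{-t_1})$. Hence, for a constant $C$,
\[
I_t(t_1,a)\lesssim e^{dt_1}(\bP^+\times\bP^+)\{|\pi_a\omega-\pi_a\tau|\le Ce^{-t_1}\}.
\]
By (\ref{Pplus}) and Lemma \ref{energy}, this is bounded in $t$ for almost every $a$. It remains to show that $I_t(t,a)-I_t(t_1,a)\to0$ almost everywhere.

\emph{Step 3: the high frequencies of the tails.} Let $V$ be the set of $v\in\Lambda_{t_2}$ that are prefixes of words in $W_t$. For $v\in V$ let
\[
\rho_v=\sum_{u:\,vu\in W_t}\bP|_{[u]}.
\]
Then $\rho_v\lesssim\bP$. The measure $\rho_v$ depends only on the type of $v$, so there are $O(t^N)$ such measures. By the second line of (\ref{Wt}), $\rho_v([u])\lesssim e^{-d\ell+t^{2/3}}$ for $u\in\Lambda_\ell$ and $\ell\le2\epsilon t$. Define
\[
k(x)=\min\{e^{-\epsilon t}x,\ 1,\ (e^{2\epsilon t}/x)^d\},\qquad
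J_v(a)=\int_{\R^d}k(|\xi|)^2\,|\widehat{\pi_a\rho_v}(\xi)|^4\,d\xi .
\]
We estimate $\int_UJ_v\,da$ in three ranges, with $\vartheta=\epsilon/(d+2)$. The range $|\xi|\le e^{\vartheta t}$ contributes $O(e^{-\epsilon t})$. The range $e^{\vartheta t}\le|\xi|\le e^{2\epsilon t}$ contributes $O(e^{-c_0\vartheta t})$, by Lemma \ref{fourth} with $\ell=\log|\xi|$. The remaining range contributes $O(e^{-2c_0\epsilon t})$, by the same lemma with $\ell=2\epsilon t$. Thus $\int_UJ_v\,da\lesssim e^{-3ct}$ for some $c\in(0,1/8)$. By Markov's inequality, the set
\[
G_t=\{a\in U:J_v(a)\le e^{-2ct}\text{ for all }v\in V\}
\]
satisfies $\Leb(U\setminus G_t)\lesssim t^Ne^{-ct}$.

Let $\Phi=\phi_t-\phi_{t_1}$. Fix $v,v'\in V$ such that $x=v\wedge v'$ has $L(x)<t/2$. Put $\Delta a=f_v(0)-f_{v'}(0)$, which is linear in $a$, and
\[
F_a(y)=\iint\Phi(y+A_v\pi_a\omega-A_{v'}\pi_a\tau)\,d\rho_v(\omega)\,d\rho_{v'}(\tau).
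\]
Summing over all such pairs, with $F_a$ and $\Delta$ depending on the pair, we have
\begin{equation}\label{diff}
I_t(t,a)-I_t(t_1,a)=t^3\sum_{v,v'}P_vP_{v'}F_a(\Delta a).
\end{equation}
For $a\in U$, the function $F_a$ is supported in $B(0,Ce^{-t_2})$ for a constant $C$. We have $|\widehat\Phi(\xi)|\lesssim k(e^{-t_2}|\xi|)$ and $c_v\asymp c_{v'}\asymp e^{-t_2}$. Plancherel's theorem and the inequality $2X^2Y^2\le X^4+Y^4$ give $\|F_a\|_2^2\lesssim e^{dt_2}(J_v(a)+J_{v'}(a))$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\|F_a\|_1\lesssim e^{-ct}\qquad\text{for }a\in G_t.
\end{equation}

\emph{Step 4: freezing the parameter.} The map $\Delta$ differs from $\Pi_{v\omega}-\Pi_{v'\omega}$ by $O(e^{-t_2})$, and $c_x>e^{-t/2}$. So (\ref{trans}) gives $|\Delta^{\mathsf T}\xi|\gtrsim c_x|\xi|$. Outside the slab
\[
\mathcal S=\{a\in U:|\Delta a|\le Ce^{-t_2}\}
\]
we have $F_a(\Delta a)=0$. The slab has measure $\lesssim c_x^{-d}e^{-dt_2}$. It lies within distance $O(e^{-t/4})$ of $\ker\Delta$, which has dimension $m-d$. So it meets $O(e^{(m-d)t/4})$ cubes of a grid in $\R^m$ of side $e^{-t/4}$.

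In each grid cube $Q$ that meets $\mathcal S\cap G_t$, choose a point $a_Q\in G_t$. Since $\|\nabla\Phi\|_\infty\lesssim e^{(d+1)t}$,
\[
\|F_a-F_{a_Q}\|_\infty\lesssim e^{(d+1)t-t_2-t/4}\qquad\text{for }a\in Q.
\]
The image under $\Delta$ of Lebesgue measure on $Q$ has density $\lesssim c_x^{-d}e^{-(m-d)t/4}$. Together with (\ref{L1}), this gives
\begin{align*}
\int_{G_t}|F_a(\Delta a)|\,da&\lesssim\sum_Q\int_Q|F_{a_Q}(\Delta a)|\,da+e^{(d+1)t-t_2-t/4}\Leb(\mathcal S)\\
&\lesssim c_x^{-d}\big(e^{-ct}+e^{-t/8}\big).
\end{align*}
Every $x$ that occurs is nonnegative, so $P_x\le c_x^d$. Therefore
\[
\sum_{v,v'}P_vP_{v'}c_{v\wedge v'}^{-d}\le\sum_xP_x^2c_x^{-d}\le\sum_{L(x)<t/2}P_x\lesssim t.
\]
By (\ref{diff}), $\int_{G_t}|I_t(t,a)-I_t(t_1,a)|\,da\lesssim t^4e^{-ct}$. This bound and $\Leb(U\setminus G_t)$ are both summable in $t$. Hence $I_t(t,a)-I_t(t_1,a)\to0$ for almost every $a\in U$.
\end{proof}

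\begin{lemma}\label{lower345}
Suppose that $\gamma$ exists. For almost every $a\in U$ and all large integers $t$, there is a measure $\nu\le\mu_a$ with $\|\nu\|\gtrsim M_t$ that satisfies {\rm(\ref{spread})} with $C$ independent of $t$. If $\delta(1)>d$, the same holds with $\|\nu\|\gtrsim1$.
\end{lemma}
\begin{proof}
Let $\gamma<1$. By Lemmas \ref{Wsize}, \ref{pairs} and \ref{reduce}(a), there is $W'\subset W_t$ with $\#W'\asymp e^{dt}$ in which no two distinct words are close. By (\ref{pw}), $p_w\asymp e^{-\alpha t}t^{-\sigma}$ on $W'$. Each cube of $\mathcal Q_t$ meets boundedly many $E_w$ with $w\in W'$, and conversely. So we may take $\nu=\pi_a(\bp|_{[W']})$.

Let $\gamma=1$, so that $P=p$ and $M_t=t^{-1/2}$. The nonnegative words in $\Lambda_t$ have mass $\gtrsim t^{-1/2}$, by Theorem A. Those with $S<\eta\sqrt t$ have mass $\lesssim(1+\eta\sqrt t)^2t^{-3/2}$, by Lemma \ref{ballot}. For a small fixed $\eta$, the set $W$ of the remaining ones therefore has mass $\gtrsim t^{-1/2}$. On $W$ we have $p_w\lesssim t^{-1/2}\bP^+([w])$. For $\nu=\pi_a(\bp|_{[W]})$, Lemma \ref{energy} and (\ref{Pplus}) give $\sum_Q\nu(Q)^2\lesssim t^{-1}e^{-dt}$, as required.

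Let $\delta(1)>d$ and take $P=p$. The walk has positive drift. So for suitable $\eta,C>0$, the restriction $\rho$ of $\bp$ to the event $\{S_k\ge\eta k-C\text{ for all }k\}$ is non-zero. We have $\sum_v\rho([v])^2c_v^{-d}\le\sum_ke^{C-\eta k}<\infty$. By Lemma \ref{energy} we may take $\nu=\pi_a\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The error is non-increasing in $n$, and $\Psi_r(n)\asymp\Psi_r(n')$ when $n\asymp n'$. It is therefore enough to prove each estimate along a sequence of values of $n$ tending to infinity with bounded consecutive ratios.

(1) In case (i), take one point in each $E_w$ with $w\in\Lambda_t(T)$. By (\ref{clock}), this gives $n\asymp e^t$ points and $e^r_{n,r}\lesssim ne^{-t/q_r}$. In case (ii), Lemma \ref{upper2} gives the same inequality with $n\asymp e^tt^{-1/2}$, that is, with $e^t\asymp n(\log n)^{1/2}$. In cases (iii) and (iv), use Lemma \ref{upper34} with $n\asymp e^{dt}$. In case (v), use a net of $E$. Each time the resulting bound is $\asymp\Psi_r(n)$.

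(2) In cases (i) and (ii), Lemma \ref{lower12}, Lemma \ref{reduce}(a) and (\ref{clock}) give $e^r_{n,r}(\mu_a)\gtrsim ne^{-t/q_r}$ for some $n\asymp n_t$. In the other cases, Lemmas \ref{lower345} and \ref{reduce}(b) give, for some $n\asymp e^{dt}$, the lower bound $e^{-rt}M_t$ in (iii) and (iv), and $e^{-rt}$ in (v). These bounds are $\asymp\Psi_r(n)$. The exceptional sets do not depend on $r$, and countably many balls $U$ cover $\R^m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
Let $t$ be large. Lemma \ref{lower345} and H\"older's inequality give
\[
\sum_Q\mu_a(Q)^q\ge\|\nu\|^{2-q}\Big(\sum_Q\nu(Q)^2\Big)^{q-1}\gtrsim e^{dt(1-q)}M_t^q=e^{(d-\alpha q)t}t^{-\sigma q}.
\]
For the converse, partition $\Sigma$ according to the first integer $y\ge0$ with $\omega\notin[\Gamma(t,y)]$. By Lemma \ref{cover}, the $y$th part has $\bp$-measure $\lesssim(1+y)e^{\kappa y}M_t$, and its image meets $\lesssim(1+y)e^{dt-y}$ cubes of $\mathcal Q_t$. By subadditivity and H\"older's inequality,
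\[
\sum_Q\mu_a(Q)^q\lesssim e^{dt(1-q)}M_t^q\sum_{y\ge0}(1+y)e^{(\kappa q+q-1)y}.
\]
The series converges because $\kappa q+q=q/\gamma<1$.
\end{proof}

\section{Examples}
\begin{example}\label{five}
Let $f_i(x)=x/4+b_i$, $1\le i\le5$, and $p=\frac1{20}(16,1,1,1,1)$. The vector $P(1/2)=\frac18(4,1,1,1,1)$ has entropy $\log4$. So $\gamma=1/2$, $\alpha=\log_45$ and $r_c=2-\log_45$. For almost every $(b_1,\dots,b_5)$,
\[
e^r_{n,r}(\mu)\asymp
\begin{cases}
n^{-(1-q_r)/q_r}&\text{if }r<r_c,\\
(n\log n)^{-1}&\text{if }r=r_c,\\
n^{-(r+\alpha-1)}(\log n)^{-3}&\text{if }r>r_c.
\end{cases}
\]
With the weights $\frac18(4,1,1,1,1)$ instead, we are in case (iv). Then $e^r_{n,r}(\mu)\asymp n^{-r}(\log n)^{-1/2}$ for almost all translations and all $r>0$.
\end{example}

\begin{example}
The $\lambda$-Cantor system consists of the maps $x/3$, $(x+\lambda)/3$ and $(x+2)/3$. For $\lambda=1-3^{-k}$, $k\in\mathbb N$, Zhu \cite{Zhu:24} showed that the quantization coefficients are positive and finite. Every system $\{x/3+b_i\}_{i=1}^3$ with $b_1\ne b_3$ is conjugate by a similarity to the one with $\lambda=2(b_2-b_1)/(b_3-b_1)$. For non-uniform weights, $\delta(q_r)<\delta(0)=1$. By Theorem \ref{main} and Fubini's theorem, for each non-uniform $(p_i)$ the coefficients are positive and finite for almost every $\lambda$ and all $r>0$.
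\end{example}

\begin{example}
Part (1) of the theorem also gives explicit measures for which the power law fails. Let $\mu$ be the Bernoulli convolution with maps $\frac23x$ and $\frac23x+\frac13$ and weights $(\frac1{10},\frac9{10})$. Then $\delta(1)<1<\delta(0)$, and $\alpha>1$ by the strict convexity of $\beta$. The system is algebraic and has no exact overlaps, so \cite[Theorem 1.1]{BF:21} applies by \cite{Hoc:14}. It gives $\log\sum_{Q\in\mathcal Q_t}\mu(Q)^q\sim(1-\alpha q)t$ for $0<q\le\gamma$. By \cite{KNZ:23}, it follows that $D_r(\mu)=r/(r+\alpha-1)<1$ for $r\ge r_c$. Theorem \ref{main}(1) now shows that $\overline Q_r(\mu)=0$ for all $r\ge r_c$.
\end{example}

\begin{remark}
(1) The exceptional set in Theorem \ref{main}(2) cannot be removed. In Example \ref{five}, the choice $b_i=3(i-1)/16$ gives a system of finite type with $E=[0,1]$. By \cite{Zhu:24}, its error is of the order of a power of $n$, so it is not comparable to $\Psi_r(n)$ for $r\ge r_c$.

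(2) For the excluded weights $p_i=c_i^d$, the walk $S$ vanishes identically and our method gives no exact order. This case includes the projections of the natural measure on the four-corner Cantor set, and is tied to the Favard length problem \cite{NPV:11}. Also, the lower estimates use that the linear parts are fixed. We do not prove them for families in which the contraction ratios vary.
\end{remark}

\end{document}
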